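\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\md}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\seq}{\operatorname{seq}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\V}{{\rm V}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bi}{{\bf i}}
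\newcommand{\br}{{\bf r}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}

\begin{document}

\title[Singularities of varieties of modules]
{Singularities of varieties of modules over string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic zero the normalization of every
irreducible component of a variety of modules over a string algebra has
rational singularities, and so has the normalized orbit closure of every
indecomposable module. In positive characteristic these module varieties
are Frobenius split, compatibly with all their components.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction and main results}


Let $K$ be an algebraically closed field. Once the irreducible components
of a variety of matrices have been found, one wants to know how singular
they are. In two classical cases the answer is very satisfactory. In
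characteristic zero, closures of nilpotent conjugacy classes are normal and
Cohen-Macaulay \cite{KP}, and so are the components of the variety of pairs
$(A,B)$ with $AB=BA=0$, see \cite{St}, \cite{MT}. Imposing both kinds of
conditions on $n\times n$-matrices gives
\[
\V(n,a,b)=\{(A,B)\mid AB=BA=A^a=B^b=0\},
\]
whose components were classified by Schr\"oer \cite{S}. This is a variety of
modules over the Gelfand-Ponomarev algebra $K[x,y]/(xy,x^a,y^b)$, the
prototype of a string algebra.

We study singularities for all string algebras $\Lambda$ at once. Let
$\md(\Lambda,\bd)$ be the reduced variety of $\Lambda$-modules with dimension
vector $\bd$. A variety $Z$ in characteristic zero has {\it rational
singularities} if $Rg_*\cO_{Z'}=\cO_Z$ for a resolution $g\colon Z'\to Z$.
Such a variety is normal and Cohen-Macaulay.

\begin{Thm}\label{main}
Let $\Lambda$ be a string algebra, and assume that $K$ has characteristic
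zero. Then the normalization of each irreducible component of
$\md(\Lambda,\bd)$ has rational singularities. In particular, it is
Cohen-Macaulay.
\end{Thm}

In contrast to the classical cases, one has to normalize:

\begin{Prop}\label{notnormal}
The irreducible variety $\V(4,3,3)$ is not normal.
\end{Prop}

Every $\Lambda$-module is a direct sum of string and band modules. Fixing the
strings and bands and varying the parameters of the bands, one gets a
{\it family}, see Section \ref{strings}. Each irreducible component is the
closure of a family. We prove Theorem \ref{main} for the closures of all
families, so no classification of the components is needed.

The parameters can also be kept fixed. Call a module {\it non-derogatory} if
no two of its indecomposable direct summands are band modules with the same
band and the same parameter. Examples are all indecomposable modules, all
direct sums of string modules, and all modules which are not proper
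degenerations of other modules.

\begin{Thm}\label{orbits}
Let $M$ be a non-derogatory module over a string algebra, and assume that $K$
has characteristic zero. Then the normalization of the orbit closure of $M$
has rational singularities.
\end{Thm}

Zwara \cite{Z} found a direct sum of two string modules over the Kronecker
algebra whose orbit closure is neither unibranch nor Cohen-Macaulay. By
Theorem \ref{orbits} its normalization is Cohen-Macaulay.

The next results concern the components themselves and the way they meet.

\begin{Thm}\label{split}
Let $\Lambda$ be a string algebra, and assume that $K$ has positive
characteristic. Then $\md(\Lambda,\bd)$ has a Frobenius splitting which is
compatible with the closures of all families.
\end{Thm}

\begin{Cor}\label{seminormal}
Let $\Lambda$ be a string algebra, with $K$ of any characteristic. For the
irreducible components of $\md(\Lambda,\bd)$, and more generally for the
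closures of families, the following hold:
\begin{itemize}
\item[(1)] Their scheme-theoretic intersections are reduced;
\item[(2)] Their unions are weakly normal, and in characteristic zero
they have Du Bois singularities;
\item[(3)] Each of them is normal if and only if it is unibranch.
\end{itemize}
\end{Cor}

For gentle algebras the components are products of varieties of linear and
circular complexes, and their singularities are understood, see \cite{DS},
\cite{CCKW}, \cite{GLS}. Rational singularities are also known for orbit
closures of Dynkin quivers of types $A$ and $D$ \cite{BZ}, and for components
over algebras with radical square zero \cite{KL}. Inclusions between closures
of families are studied in \cite{S}, \cite{Ru} and \cite{Ma}. We know of no
published result on the singularities of the components for arbitrary string
algebras. The closest relative of Theorem \ref{split} is the theorem of He and
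Thomsen \cite{HT} on closures of Lusztig's $G$-stable pieces.

Our method is to write the closure of a family as the image of a vector bundle
$Y$ of triangular matrices over a Bott-Samelson variety, and to show that
$\cO_Y$ has no higher cohomology. If $\Lambda$ satisfies an orientability
condition, as Gelfand-Ponomarev algebras do, this follows from a filtration of
the kind introduced by van der Kallen \cite{vdK}. In general, $Y$ is only the
fixed point set of an involution of such an oriented bundle. We transfer the
vanishing to the fixed point set by reducing to characteristic two, where Smith
theory and Frobenius splitting can be combined.

The sections are arranged as follows. Section \ref{flags} recalls facts on flag
varieties and Frobenius splittings. In Section \ref{strings} we attach flags to
each module over a string algebra, and in Section \ref{bundles} we construct
$Y$ and split it. The oriented case is treated in Section \ref{oriented}.
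Theorems \ref{main} and \ref{split} are proved in Section \ref{components}, and
Theorem \ref{orbits} in Section \ref{orbitsection}. Section \ref{examples}
contains the proof of Proposition \ref{notnormal} and some remarks.


\section{Flag varieties and Frobenius splittings}\label{flags}


Our reference for this section is \cite[Chapters 1--3]{BK}. We call a sheaf
{\it acyclic} if its cohomology vanishes in all positive degrees.

Let $T$ be a smooth variety in characteristic $p>0$, and let $\Fr$ be the
absolute Frobenius. For a section $s$ of $\omega_T^{-1}$, the section $s^{p-1}$
defines a map $\varphi_s\colon\Fr_*\cO_T\to\cO_T$. It is a {\it splitting} if
$\varphi_s(1)=1$, and it is {\it compatible} with a closed subvariety if it
preserves its ideal. Both properties can be checked on a dense open set which
meets the subvariety densely. The following facts are in
\cite[Sections 1.3 and 1.4]{BK}.
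\begin{itemize}
\item[(S1)] If $s$ vanishes on a smooth divisor $D$, then $\varphi_s$ is
compatible with $D$, and it restricts to $\varphi_{s'}$ where $s'$ is the
residue of $s$ on $D$.
\item[(S2)] If $\varphi_s$ is a splitting and $s$ vanishes on a reduced divisor
$D$, then $\cO_T\to\Fr^e_*\cO_T(D')$ is a split monomorphism for all $e\ge1$ and
all divisors $0\le D'\le(p^e-1)D$.
\item[(S3)] If $T=K^N$ and $s=g\,\partial_1\wedge\dots\wedge\partial_N$, where
$g$ is homogeneous with initial term $x_1\cdots x_N$ for some monomial order,
then $\varphi_s$ is a splitting.
\end{itemize}

Now let the characteristic be arbitrary. For an $n$-dimensional vector space $V$
let $\Fl(V)$ be the variety of complete flags $F=(F_k)$, where $\dim F_k=k$.

\begin{Thm}[{\cite[Sections 1.4, 2.3 and 3.1]{BK}}]\label{schubert}
Let $S$ be a union of Schubert varieties in a product $T$ of flag varieties, or a
closed $\GL(V)$-stable subset of $T=\Fl(V)\times\Fl(V)$. If $L$ is a globally
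generated line bundle on $T$, then $L|_S$ is acyclic, and
$H^0(T,L)\to H^0(S,L)$ is surjective. In both cases, scheme-theoretic
intersections of such sets $S$ are reduced.
\end{Thm}

If $S'\subseteq S$ are two such sets, let $\cI_{S',S}\subseteq\cO_S$ be the ideal
of $S'$. By the theorem, $\cI_{S',S}\otimes L$ is acyclic.

For a word $\bi=(i_1,\dots,i_l)$ in $1,\dots,n-1$ define the Bott-Samelson variety
\[
\cB(\bi)=\{(F^0,\dots,F^l)\in\Fl(V)^{l+1}\mid F^{j-1}_k=F^j_k
\text{ for all } j \text{ and all } k\ne i_j\}.
\]
It is smooth and projective. The divisors $D_j=\{F^{j-1}=F^j\}$ have simple normal
crossings, and their intersections are the varieties $\cB(\bi')$ for the subwords
$\bi'$ of $\bi$. Suppose that $\bi$ is a reduced word for a permutation $w$. Then
$(F^0,F^l)$ identifies the complement of the $D_j$ with the $\GL(V)$-orbit of pairs
of flags in relative position $w$. For fixed $F^0$, the projection $g$ to $F^l$ is
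a resolution of the Schubert variety $X_w(F^0)$ with $Rg_*\cO=\cO$, see
\cite[Section 3.3]{BK}.

For any word, induction on $l$ gives
\[
\omega_{\cB(\bi)}^{-1}\cong\cO\Big(\sum_j D_j\Big)\otimes
\bigotimes_{0<k<n}\big(\det F^0_k\otimes\det F^l_k\big)^{-1}.
\]
Fix a basis of $V$. Let $\pi_k(F)$ and $\pi'_k(F)$ be the Pl\"ucker coordinates of
$F_k$ belonging to the first $k$ and to the last $k$ basis vectors. Let $s_j$ be
the canonical section of $\cO(D_j)$, and put
\[
s_\bi=\prod_j s_j\prod_{0<k<n}\pi_k(F^0)\,\pi'_k(F^l).
\]

\begin{Lem}\label{bssplit}
In positive characteristic, a scalar multiple of $s_\bi$ defines a splitting of
$\cB(\bi)$.
\end{Lem}

\begin{proof}
The function $\varphi_{s_\bi}(1)$ is constant. By (S1) it can be computed on
$\bigcap_jD_j=\Fl(V)$ from the residue $\prod_k\pi_k\pi'_k$. This section defines
the standard splitting of $\Fl(V)$, see \cite[Section 2.3]{BK}. So the constant is
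non-zero.
\end{proof}

\begin{Lem}\label{criterion}
In characteristic zero, let $f$ be a proper morphism from an irreducible variety
$Y$ with rational singularities to an affine variety. If $\cO_Y$ is acyclic, then
the normalization $Z$ of $f(Y)$ has rational singularities.
\end{Lem}

\begin{proof}
The map $f$ lifts to a proper surjection $g\colon Y\to Z$. Since $Z$ is affine,
$Rg_*\cO_Y=g_*\cO_Y$. This is a finite extension of the normal domain $K[Z]$, so the
normalized trace is a left inverse of $\cO_Z\to Rg_*\cO_Y$. By
\cite[Theorem 1]{Ko}, the existence of such a left inverse implies that $Z$ inherits
rational singularities from $Y$.
\end{proof}


\section{String algebras}\label{strings}


A {\it string algebra} is an algebra $\Lambda=KQ/I$, where $I$ is an admissible ideal
generated by paths, such that the following hold:
\begin{itemize}
\item At most two arrows start and at most two arrows end at each vertex;
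\item Each arrow has non-zero composition with at most one arrow on the left and at
most one arrow on the right.
\end{itemize}

A {\it frame} is a finite set $H$ with a fixed point free involution
$h\mapsto\bar h$ and a permutation $\sigma$. Its {\it vertices} are the sets
$[h]=\{h,\bar h\}$, and $h,\bar h$ are the two {\it sides} of $[h]$. For each $h$
there is an arrow $\alpha_h\colon[h]\to[\sigma h]$, which leaves through the side $h$
and enters through the side $\sigma h$. Given a dimension vector $\bd$, put
$n_h=d_{[h]}$ and $V_h=V_{\bar h}=K^{n_h}$. Let
\[
R=\prod_{h\in H}\Hom(V_h,V_{\sigma h}),\qquad
X=\{x\in R\mid x_{\sigma h}x_h=0\text{ for all }h\},
\]
where $X$ has its reduced structure. The group $G=\prod_v\GL_{d_v}(K)$, with one factor
for each vertex, acts on $X$.

\begin{Lem}
The quiver of a string algebra $\Lambda$ can be completed to the quiver of a frame
by adding arrows, in such a way that $\md(\Lambda,\bd)$ is a closed $G$-stable subset
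of $X$.
\end{Lem}

\begin{proof}
Give each vertex two incoming and two outgoing slots, and put the arrows of $Q$ into
slots. At each vertex the non-zero compositions form a partial matching of incoming
with outgoing slots. Extend it to a perfect matching, and take the two pairs of the
other perfect matching as sides. Then the composition of two arrows on a common side
is zero. Finally, join the empty outgoing slots to the empty incoming slots by new
arrows, and let these act as zero.
\end{proof}

We regard a string or band $C$ as a path or cycle whose points are labelled by vertices
and whose directed edges are labelled by arrows. Bands are always primitive. For a band
$C$ and $\mu\in\GL_m(K)$, the module $M(C,\mu)$ has a copy of $K^m$ at each point, the
map $\mu$ on one chosen edge, and the identity on all other edges. For a string $C$ we
use the same notation, but $\mu$ has to be an identity matrix.

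\begin{Thm}[\cite{GP}, \cite{BR}]
Each $\Lambda$-module is isomorphic to a finite direct sum
$M=\bigoplus_CM(C,\mu_C)$ over pairwise non-isomorphic strings and bands $C$.
\end{Thm}

Let $m_C$ be the size of $\mu_C$. The {\it family} $\cF(M)$ consists of the modules in
$\md(\Lambda,\bd)$ having such a decomposition with the same $C$ and $m_C$. Families are
irreducible, and finitely many of them cover $\md(\Lambda,\bd)$. So each irreducible
component is the closure of a family. The module $M$ is non-derogatory if and only if,
for all bands $C$, the matrix $\mu_C$ has only one Jordan block for each eigenvalue.

Fix $M$, and assume, as we may, that all $\mu_C$ are upper triangular. A {\it port} is a
pair $\xi=(z,h)$, where $z$ is a point of one of the graphs $C$ and $h$ is a side of its
vertex. At most one end of an edge is attached to each port. The {\it type} $\tau(\xi)$
is $-1$ if an edge enters through $\xi$, it is $1$ if an edge leaves through $\xi$, and
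it is $0$ otherwise. There are two involutions on the set of ports. The first is
$\iota(z,h)=(z,\bar h)$. The second, $\kappa$, exchanges the two ends of each edge and
fixes the ports of type $0$. Put
\[
\seq(\xi)=(\tau(\iota\xi),\tau(\iota\kappa\iota\xi),
\tau(\iota\kappa\iota\kappa\iota\xi),\dots).
\]
If $\tau(\xi)\ge0$, the {\it key} of $\xi$ is the sequence whose entries are taken
alternately from $\seq(\xi)$ and $\seq(\kappa\xi)$. If $\tau(\xi)=-1$, the key of $\xi$
is the key of $\kappa\xi$. We order the ports on a given side first by type, and then
lexicographically by key. Thus $\kappa$ preserves the order of ports with a common side
and type.

Let $\xi_0\ne\eta_0$ be ports with a common side and type. Define $\xi_i$ for $i\in\ZZ$ by
$\xi_{2i+1}=\kappa\xi_{2i}$ and $\xi_{2i}=\iota\xi_{2i-1}$, and define $\eta_i$ in the same
way. Consider the maximal interval around $0$ on which $\tau(\xi_i)=\tau(\eta_i)$.

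\begin{Lem}\label{once}
This interval is finite, of the form $[2k,2l+1]$. In particular, the ports on each side
are totally ordered. For $2k-1\le i\le2l+2$ the ports $\xi_i$ and $\eta_i$ have a common
side, and their order changes at most once in this range.
\end{Lem}

\begin{proof}
The sequence $(\xi_i,\eta_i)$ is periodic. So if the interval is infinite, it is $\ZZ$.
Since bands are primitive, $\xi_i\mapsto\eta_i$ is then an isomorphism between two of the
graphs $C$, and hence a non-trivial automorphism of one of them. It cannot be a rotation,
by primitivity. It cannot be a reflection, since this would exchange the two sides of a
point or reverse an edge. Thus the interval is finite. It has the stated form because
$\kappa$ preserves agreement of side and type.

For $k\le i\le l$, the sequences $\seq(\xi_{2i})$ and $\seq(\eta_{2i})$ agree in exactly
$i-k$ initial entries, and their next entries are the types at position $2k-1$. Similarly,
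$\seq(\xi_{2i+1})$ and $\seq(\eta_{2i+1})$ agree in exactly $l-i$ initial entries, followed
by the types at position $2l+2$. So the order at the positions $2i$ and $2i+1$ is the order
at the nearer of the positions $2k-1$ and $2l+2$, or at one of them in case of a tie.
\end{proof}

A {\it rank vector} is a tuple $\br=(r_h)$ of non-negative integers with
$r_{\sigma^{-1}h}+r_h\le n_h$ for all $h$. For a tuple $F$ of flags $F_h\in\Fl(V_h)$ define
\[
W_\br(F)=\{x\in R\mid x_h(F_{h,n_h-r_h+k})\subseteq F_{\sigma h,k}
\text{ for all $h$ and }0\le k\le r_h\}.
\]
This is a linear subspace of $X$. In bases adapted to the flags, $x_h$ is zero outside its
upper right $r_h\times r_h$-corner, and this corner is upper triangular. We call the
diagonal entries of these corners the {\it diagonal entries} of $x$.

Let $x^M\in X$ be the point given by $M$ and its canonical basis, and let $r_h$ be the rank
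of $x^M_h$. Order the basis of $V_h$ by the order of the ports on the side $h$, and inside
each block $K^{m_C}$ in the usual way. This defines a flag $F^M_h$, and we have
$x^M\in W_\br(F^M)$. These flags are a two-sided variant of the filtrations used in
\cite{GP}. Let $G^M\subseteq G$ be the stabilizer of all $F^M_h$, and put
\[
c=\sum_{C\text{ a band}}m_C.
\]

\begin{Prop}\label{codim}
If $M$ is non-derogatory, then $G^M\cdot x^M$ has codimension at most $c$ in $W_\br(F^M)$.
\end{Prop}

\begin{proof}
We show that the differential of the orbit map,
\[
\delta\colon\operatorname{Lie}G^M\longrightarrow W_\br(F^M),\qquad
g\mapsto(g_{[\sigma h]}x^M_h-x^M_hg_{[h]})_h,
\]
has a $c$-dimensional cokernel. A {\it node} is a pair $(z,z')$ of points at a common vertex
with $(z,h)\le(z',h)$ for both sides $h$. A {\it link} is a pair $(e,e')$ of edges with a
common label such that the ports of $e$ are less than or equal to the corresponding ports of
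$e'$. The source of $\delta$ is a sum of matrix blocks indexed by the nodes, and its target
is a sum of matrix blocks indexed by the links. The blocks of the pairs $(z,z)$ and $(e,e)$
are upper triangular, and all others are full.

Each link has a pair of points at either end. We attach the link to this pair if it is a
node, and otherwise we call the end {\it loose}. Let $(z,z')$ be a node. If an edge enters
through $(z',h)$, then one enters through $(z,h)$. If an edge leaves through $(z,h)$, then one
leaves through $(z',h)$. Therefore $\delta$ maps the block of a node to the blocks of the
attached links, and each attachment contributes an isomorphism. A node is attached to at most
one link on each side. So $\delta$ is a direct sum over the connected components of a graph,
and these components are paths and cycles.

Consider a component consisting of pairs with distinct entries. Walking along it, we run
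through pairs of ports $(\xi_i,\eta_i)$ of equal type. By Lemma \ref{once} the component is not
a cycle. At a loose end the order of $\xi_i$ and $\eta_i$ changes, so there is at most one
loose end. Hence the path begins with a node. Matching each link with the preceding node, we see
that $\delta$ contains a triangular block matrix with invertible diagonal. So it is surjective
on this component.

The remaining components are copies of the graphs $C$. For a string the same argument applies.
For a band, the cokernel is that of $g\mapsto g\mu_C-\mu_Cg$ on upper triangular matrices. Since
$\mu_C$ is non-derogatory, the kernel of this map is $K[\mu_C]$. So the cokernel has dimension
$m_C$.
\end{proof}


\section{Closures of families are images of vector bundles}\label{bundles}


Fix a frame, a dimension vector and a rank vector $\br$. For each vertex $v=\{h,\bar h\}$ choose
a word $\bi_v$, and use the first and the last flag of a point of $\cB(\bi_v)$ as $F_h$ and
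$F_{\bar h}$. Exchanging $h$ and $\bar h$ amounts to reversing the word. Put
$\cB=\prod_v\cB(\bi_v)$. The spaces $W_\br(F)$ form a vector bundle $\cW$ on $\cB$. Let
\[
Y=Y_\br\subseteq\cB\times R
\]
be its total space. The projection $f\colon Y\to X$ is projective and $G$-equivariant. All these
objects are defined over $\ZZ$.

Put $L_k(F)=F_k/F_{k-1}$. There are three kinds of maps between these line bundles on $Y$. In the
first two, $F=F^{j-1}$ and $F'=F^j$ are consecutive flags at some vertex, and $i=i_j$.
\begin{itemize}
\item The identities $L_k(F)=L_k(F')$ for $k\ne i,i+1$;
\item The natural maps $L_i(F)\to L_{i+1}(F')$ and $L_i(F')\to L_{i+1}(F)$, both of which have zero
divisor $D_j$;
\item The diagonal entries $L_{n_h-r_h+k}(F_h)\to L_k(F_{\sigma h})$ for $1\le k\le r_h$.
\end{itemize}
Let $D$ be the reduced sum of the zero divisors of these maps. It has simple normal crossings.

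The maps join the line bundles into paths and cycles, which we call {\it strands}. Composing the maps
or their inverses around a closed strand, we get a $G$-invariant unit on $Y\setminus D$. Let
$\lambda=(\lambda_1,\dots,\lambda_c)$ be the tuple of these units. Each map lies on exactly one strand.
So for each component $E$ of $D$ we have
\begin{equation}\label{two}
\sum_{k=1}^c|\operatorname{ord}_E(\lambda_k)|\le2.
\end{equation}

\begin{Prop}\label{image}
Let $M$ be a $\Lambda$-module with rank vector $\br$, and let each $\bi_v$ be a reduced word for the
relative position of $F^M_h$ and $F^M_{\bar h}$. Then the following hold:
\begin{itemize}
\item[(1)] The fibres of $\lambda\colon Y\setminus D\to(K^*)^c$ are irreducible;
\item[(2)] If $M$ is non-derogatory, then its orbit closure is $f\big(\overline{\lambda^{-1}(t)}\big)$
for some $t\in(K^*)^c$;
\item[(3)] $f(Y)=\overline{\cF(M)}$.
\end{itemize}
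\end{Prop}

\begin{proof}
The complement of the $D_j$ in $\cB$ is the $G$-orbit of a point $\beta$ lying over $F^M$, and the
stabilizer of $\beta$ is $G^M$. Hence $Y\setminus D=G\cdot W^\circ$, where $W^\circ\subseteq W_\br(F^M)$
is the set of points over $\beta$ with non-zero diagonal entries.

All flags in $\beta$ are coordinate flags. At $\beta$, the maps of the first two kinds send the class of a
basis vector to the class of the same vector. So each band $C$ gives $m_C$ closed strands, there are no
others, and the two meanings of $c$ agree. On $W^\circ$ the $\lambda_k$ are monomials with exponents
$\pm1$ in pairwise disjoint non-empty sets of diagonal entries. Thus each
$W^\circ\cap\lambda^{-1}(t)$ is irreducible of codimension $c$. This proves (1).

For $t=\lambda(\beta,x^M)$ this set contains $G^M\cdot x^M$. If $M$ is non-derogatory, this orbit is
dense in it by Proposition \ref{codim}. This proves (2).

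The flags $F^M$ do not depend on the triangular matrices $\mu_C$, so $\cF(M)\subseteq f(Y)$. A triangular
matrix with all superdiagonal entries equal to $1$ is non-derogatory. So each $t$ comes from a
non-derogatory module in $\cF(M)$, and (3) follows from the proof of (2).
\end{proof}

We return to arbitrary $\br$ and $\bi_v$. If $\br'\le\br$ componentwise, then $Y_{\br'}$ is a subbundle of
$Y_\br$. The use of corner minors in the next proof is modelled on \cite{MK}.

\begin{Prop}\label{ysplit}
In positive characteristic, $Y_\br$ has a splitting $\varphi_\br$ defined by a section of $\omega^{-1}$
which vanishes on $D$. For $\br'\le\br$ it is compatible with $Y_{\br'}$ and restricts to $\varphi_{\br'}$.
\end{Prop}

\begin{proof}
Give $V_h$ and $V_{\bar h}$ the same basis, in opposite orders. Let $\pi_{h,k}$ be the Pl\"ucker coordinate
of $F_{h,k}$ belonging to the first $k$ basis vectors of $V_h$, so that $\pi_{h,0}=\pi_{h,n_h}=1$. By Lemma
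\ref{bssplit}, $\cB$ is split by a scalar multiple $s_\cB$ of
\[
\prod_js_j\prod_h\prod_{0<k<n_h}\pi_{h,k},
\]
where $j$ runs through the letters of all words $\bi_v$. Let $\Delta_{h,k}$ be the upper right
$k\times k$-minor of $x_h$.

Let $\cB^0\subseteq\cB$ be the open set where no $\pi_{h,k}$ vanishes. There $F_h$ is the image of the standard
flag under a unique lower unitriangular matrix $u_h$. The substitution $x_h=u_{\sigma h}x'_hu_h^{-1}$
identifies the part of $Y_\br$ over $\cB^0$ with $\cB^0\times\prod_h\fb_{r_h}$, where $\fb_r$ is the space of
upper triangular $r\times r$-matrices. It does not change the $\Delta_{h,k}$. On this open set put
\[
s=s_\cB\boxtimes\prod_h\prod_{k=1}^{r_h}\Delta_{h,k}\cdot\partial_{x'},
\]
where $\partial_{x'}$ is the exterior product of the coordinate vector fields. For a diagonal monomial order,
the initial term of $\Delta_{h,k}$ is the product of the entries on the $(r_h-k)$th superdiagonal of
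$\fb_{r_h}$. So $\varphi_s$ is a splitting by (S3).

We have
\[
\det\cW\cong\bigotimes_h\bigotimes_{k=1}^{r_h}\det F_{\sigma h,k}\otimes\det F_{h,n_h-k},
\]
and hence, up to sign,
\[
s=s_\cB\prod_h\prod_{k=1}^{r_h}\frac{\Delta_{h,k}}{\pi_{\sigma h,k}\,\pi_{h,n_h-k}}.
\]
The fraction with $k=r_h$ is the product of the diagonal entries of $x_h$. The remaining denominators on the
side $h$ are the $\pi_{h,k}$ with $0<k<r_{\sigma^{-1}h}$ or $n_h-r_h<k<n_h$. Since $\br$ is a rank vector, none
of them occurs twice, so they cancel against factors of $s_\cB$. Thus $s$ is regular on $Y_\br$ and vanishes on
$D$. Put $\varphi_\br=\varphi_s$.

For the last claim we may assume that $\br'$ arises by lowering one $r_h$ by $1$. Then $Y_{\br'}$ is the common
zero set of the diagonal entries of $x_h$. Over $\cB^0$, taking residues along them removes the factor
$\Delta_{h,r_h}$ and leaves the section belonging to $\br'$. Now apply (S1).
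\end{proof}


\section{The oriented case}\label{oriented}


A frame is {\it oriented} if its sides can be given signs such that, for all $h$, both $\bar h$ and $\sigma h$
have the sign opposite to that of $h$. In this section we show that $\cO_Y$ is then acyclic, in every
characteristic.

Let $U$ and $U'$ be $r$-dimensional vector spaces. Let $\gamma$ be a partition with at most $r$ parts, and let
$\gamma^*$ be the dual partition. A product of minors in $K[\Hom(U,U')]$ has {\it shape} $\gamma$ if the sizes
of the minors are the parts of $\gamma^*$. Define line bundles on $\Fl(U)$ and $\Fl(U')$ by
\[
L_\gamma=\bigotimes_j\det(U/E_{r-\gamma^*_j}),\qquad
L'_\gamma=\bigotimes_j\det(E'_{\gamma^*_j})^{-1}.
\]
Refine the dominance order on the partitions of each integer to a total order. Let $\Phi_{\le\gamma}$ be spanned
by the products of minors of shape at most $\gamma$. By the straightening law \cite{DEP} there is an isomorphism
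\[
\Phi_{\le\gamma}/\Phi_{<\gamma}\cong H^0(\Fl(U)\times\Fl(U'),L_\gamma\boxtimes L'_\gamma),
\]
called the {\it symbol}, which replaces each minor by the product of the Pl\"ucker coordinates given by its
columns and its rows.

Now fix flags in $U$ and $U'$. Let $\fb\subseteq\Hom(U,U')$ be the space of maps respecting them, and give
$K[\fb]$ the quotient filtration. Let $X_w\subseteq\Fl(U)$ and $X'_w\subseteq\Fl(U')$ be the Schubert varieties.
Put $P_w=H^0(X_w,L_\gamma)$, and let $Q_w\subseteq P_w$ consist of the sections vanishing on the boundary
$\partial X_w$. Define $P'_w$ and $Q'_w$ in the same way. With $w_0$ the longest permutation, let
\[
\Sigma=\bigcup_wX_{ww_0}\times X'_w.
\]
The next lemma is a polynomial version of van der Kallen's filtration \cite{vdK}. For characteristic zero see
\cite{FKM}. We give a proof since we need it in characteristic two.

\begin{Lem}\label{cauchy}
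The symbol induces an isomorphism
\[
\gr_\gamma K[\fb]\cong H^0(\Sigma,L_\gamma\boxtimes L'_\gamma).
\]
As a module over the two Borel groups, this space has a filtration with factors $P_{ww_0}\otimes Q'_w$, and also
one with factors $Q_{ww_0}\otimes P'_w$.
\end{Lem}

\begin{proof}
Let $g\in\Phi_{\le\gamma}$, and let $(e_i)$ and $(e'_i)$ be any bases of $U$ and $U'$. Evaluate $g$ at the map
$e_i\mapsto t_ie'_i$. The coefficient of $t^\gamma$ in the result is the value of the symbol of $g$ at the flags
$E_k=\langle e_{r-k+1},\dots,e_r\rangle$ and $E'_k=\langle e'_1,\dots,e'_k\rangle$. This is clear for products of
minors. If we permute two bases adapted to the fixed flags by $w$, then these maps lie in $\fb$, and $(E,E')$
runs through the open cell of $X_{ww_0}\times X'_w$. So if $g$ vanishes on $\fb$, its symbol vanishes on $\Sigma$.
Thus the map in the lemma is well defined. It is surjective by Theorem \ref{schubert}.

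List the permutations in an order refining the Bruhat order. Then $X_{ww_0}\times X'_w$ meets the union of the
earlier members in $X_{ww_0}\times\partial X'_w$. Now Theorem \ref{schubert} gives the first filtration. The
reverse order gives the second.

It remains to compare dimensions. By the Demazure character formula, $\dim Q'_w$ is the value at $(1,\dots,1)$ of
the Demazure atom $\widehat K_{w\gamma}$ if $w$ is minimal in its coset modulo the stabilizer of $\gamma$, and it
is $0$ otherwise. Similarly, $\dim P_{ww_0}$ is the value of the key polynomial $K_{w_0w\gamma}$. Lascoux's
non-symmetric Cauchy identity, see \cite{FL}, says that
\[
\sum_{\nu\in\ZZ_{\ge0}^r}\widehat K_\nu(x)K_{w_0\nu}(y)=\prod_{i+j\le r+1}(1-x_iy_j)^{-1}.
\]
So in each degree the targets of our surjections have the same total dimension as $K[\fb]$. Hence the surjections
are bijective.
\end{proof}

Let $L$ be a globally generated line bundle on $\Fl(V)$. Let $\cP_w(L)$ be the vector bundle on $\Fl(V)$ with fibre
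$H^0(X_w(F),L)$ at $F$, and let $\cQ_w(L)$ be the subbundle of sections vanishing on $\partial X_w(F)$.

\begin{Lem}\label{pq}
Let $L$ and $L'$ be globally generated. For each word $\bi$ and all $w,w'$, the bundle
$\cQ_w(L)(F^0)\otimes\cP_{w'}(L')(F^l)$ on $\cB(\bi)$ is acyclic.
\end{Lem}

\begin{proof}
Append a reduced word for $w'$ to $\bi$. Then $\cP_{w'}(L')(F^l)$ is the derived direct image of the line bundle
$L'$ on the new last flag. So we may replace $\cP_{w'}(L')$ by $L'$.

Let $S'\subseteq S\subseteq\Fl(V)\times\Fl(V)$ be the sets of pairs $(E,F)$ with $E\in\partial X_w(F)$ and
$E\in X_w(F)$, respectively. By Theorem \ref{schubert}, $\cQ_w(L)$ is the derived direct image of
$\cI_{S',S}\otimes L(E)$. So we have to show that
\[
L(E)\otimes\cI_{S',S}(E,F^0)\otimes L'(F^l)
\]
is acyclic on $\Fl(V)\times\cB(\bi)$. We prove this for all closed $\GL(V)$-stable sets $S'\subseteq S$, by induction
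on $l$. For $l=0$ it follows from Theorem \ref{schubert}.

Let $g$ be the ${\mathbb P}^1$-bundle with source $\Fl(V)\times\Fl(V)$ which forgets the $i_1$-dimensional member of
the second flag. Applying Theorem \ref{schubert} to pullbacks of high powers of an ample bundle gives
$Rg_*\cO_S=\cO_{g(S)}$, and the same for $S'$. Hence
\[
g^*Rg_*\cI_{S',S}=\cI_{g^{-1}g(S'),\,g^{-1}g(S)}.
\]
By flat base change, this sheaf in $(E,F^1)$ is the derived direct image of $\cI_{S',S}(E,F^0)$ under the map
forgetting $F^0$. This reduces $l$ by one.
\end{proof}

Let $\cA=\Sym\cW^*$, so that $H^i(Y,\cO_Y)=H^i(\cB,\cA)$. Each fibre of $\cA$ is a tensor product over $h$ of rings
$K[\fb]$, with $U=V_h/F_{h,n_h-r_h}$ and $U'=F_{\sigma h,r_h}$. So each homogeneous part of $\cA$ has a finite
filtration with factors $\gr_\Gamma\cA$, where $\Gamma=(\gamma_h)$ is a tuple of partitions and $\gamma_h$ has at most
$r_h$ parts.

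The flags $E\in\Fl(V_h)$ which agree with $F_h$ in all dimensions from $r_{\sigma^{-1}h}$ to $n_h-r_h$ form a Schubert
variety
\begin{equation}\label{levi}
\Fl(F_{h,r_{\sigma^{-1}h}})\times\Fl(V_h/F_{h,n_h-r_h})\subseteq\Fl(V_h).
\end{equation}
On it, $L'_{\gamma_{\sigma^{-1}h}}\boxtimes L_{\gamma_h}$ is the restriction of the globally generated bundle
\[
L_{\Gamma,h}=\bigotimes_{k\in\gamma^*_{\sigma^{-1}h}}\det(E_k)^{-1}\otimes
\bigotimes_{k\in\gamma_h^*}\det(V_h/E_{n_h-k}),
\]
where $k$ runs through the parts of the dual partitions.

\begin{Prop}\label{orientedvanishing}
If the frame is oriented, then $\cO_Y$ is acyclic.
\end{Prop}

\begin{proof}
Each arrow joins a positive and a negative side. For each arrow use that filtration of Lemma \ref{cauchy} which has
the factors $Q$ on the positive side. A product of Schubert varieties in \eqref{levi} is a Schubert variety in
$\Fl(V_h)$, and the ideal of its boundary is the external product of the ideals of the two boundaries. So
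$\gr_\Gamma\cA$ is filtered by bundles of the form
\[
\bigotimes_{h\text{ positive}}\cQ_{w_h}(L_{\Gamma,h})(F_h)\otimes
\cP_{w_{\bar h}}(L_{\Gamma,\bar h})(F_{\bar h}).
\]
This is an external product over the vertices. It is acyclic by Lemma \ref{pq} and the K\"unneth formula.
\end{proof}


\section{Singularities of irreducible components}\label{components}


In characteristic $p$, call a scheme {\it $\FF_p$-acyclic} if its \'etale cohomology with coefficients in $\FF_p$
vanishes in all positive degrees. The first lemma is a standard use of the Artin-Schreier sequence, compare
\cite{BPRZ}. The second is Smith's classical argument, applied to a wild involution.

\begin{Lem}\label{artin}
In characteristic $p$, let $f\colon Y\to X$ be a proper morphism of varieties with $X$ affine. If $\cO_Y$ is acyclic,
then the fibres of $f$ over closed points are $\FF_p$-acyclic. If $Y$ is Frobenius split, the converse holds.
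\end{Lem}

\begin{proof}
Let $A$ be the strict henselization of $X$ at a geometric point $x$, and put
$N^i=H^i(Y_A,\cO)=H^i(Y,\cO_Y)\otimes_{K[X]}A$. The Artin-Schreier sequence gives exact sequences
\[
N^{i-1}\xrightarrow{1-\Fr}N^{i-1}\longrightarrow(R^if_*\FF_p)_x\longrightarrow N^i\xrightarrow{1-\Fr}N^i.
\]
By proper base change, the middle term is the cohomology of the fibre. The ring $N^0$ is a finite product of strictly
henselian local rings, so $1-\Fr$ is surjective on it. This proves the first claim.

Conversely, let the closed fibres be $\FF_p$-acyclic, and let $i>0$. The constructible sheaf $R^if_*\FF_p$ is zero, so
$1-\Fr$ is injective on $N=N^i$ for every $x$. Suppose that $H^i(Y,\cO_Y)\ne0$, and take for $x$ a generic point of its
support. Then $N$ is non-zero of finite length. A splitting of $Y$ extends to $Y_A$, so $\Fr$ is injective on $N$. Let
${\mathfrak m}$ be the maximal ideal of $A$. Since $\Fr^e({\mathfrak m}N)\subseteq{\mathfrak m}^{p^e}N=0$ for large $e$,
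we have ${\mathfrak m}N=0$.

So $N$ is a finite-dimensional vector space over a separably closed field. The subspaces spanned by the $\Fr^e(N)$
stabilize to a non-zero subspace, on which the linearization of $\Fr$ is bijective. Such a space is spanned by vectors
fixed by $\Fr$, see \cite[Section 1]{Ka}. This contradicts the injectivity of $1-\Fr$.
\end{proof}

\begin{Lem}\label{smith}
In characteristic two, let $\theta$ be an involution of a projective $K$-scheme $T$. If $T$ is $\FF_2$-acyclic, then so
is the fixed point set $T^\theta$.
\end{Lem}

\begin{proof}
Let $g\colon T\to T/\theta$ be the quotient map, let $g'$ be its restriction to $T^\theta$, and let $J$ be the image of
$1+\theta$ on $g_*\FF_2$. The map $1+\theta$ and the restriction to $T^\theta$ give a sequence
\[
0\longrightarrow J\longrightarrow g_*\FF_2\longrightarrow J\oplus g'_*\FF_2\longrightarrow0,
\]
which is exact, as one sees on stalks. The maps $g$ and $g'$ are finite. So for $i>0$ the group
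$H^i(J)\oplus H^i(T^\theta,\FF_2)$ embeds into $H^{i+1}(J)$. The latter vanishes for large $i$, and descending induction
gives the claim.
\end{proof}

\begin{Thm}\label{vanishing}
Let $K$ have characteristic two or zero. Then $\cO_Y$ is acyclic for all frames, all rank vectors and all words.
\end{Thm}

\begin{proof}
First, let the characteristic be two. Define a frame $\widetilde H=H\times\{\pm\}$ by
\[
\overline{(h,\varepsilon)}=(\bar h,-\varepsilon),\qquad\sigma(h,\varepsilon)=(\sigma h,-\varepsilon).
\]
It is oriented. It has two vertices over each vertex of $H$, and two arrows over each arrow. Lifting $\bd$, $\br$ and the
words, we get
\[
\widetilde f\colon\widetilde Y\longrightarrow\widetilde X\subseteq R\times R,\qquad
\widetilde Y\subseteq(\cB\times\cB)\times(R\times R).
\]
The automorphism $(h,\varepsilon)\mapsto(h,-\varepsilon)$ of the frame induces an involution $\theta$ of $\widetilde Y$,
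which exchanges the two copies of $\cB$ and the two copies of $R$. Its fixed point set is $Y$, and for $x\in X$ we have
\[
f^{-1}(x)=\widetilde f^{-1}(x,x)^\theta.
\]
By Proposition \ref{orientedvanishing} and Lemma \ref{artin}, the fibres of $\widetilde f$ are $\FF_2$-acyclic. By Lemma
\ref{smith}, so are the fibres of $f$. Since $Y$ is split by Proposition \ref{ysplit}, Lemma \ref{artin} shows that
$\cO_Y$ is acyclic.

The variety $\cB$ is smooth and projective over $\ZZ$, and each $\Sym^m\cW^*$ is a vector bundle defined over $\ZZ$. So
the result in characteristic zero follows by semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{image}, the closure of any family is of the form $f(Y)$. Now apply Theorem \ref{vanishing} and Lemma
\ref{criterion}.
\end{proof}

In the rest of this section the characteristic is arbitrary, and each $\bi_v$ is a fixed reduced word for the longest
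permutation. Then $\cB\to T=\prod_h\Fl(V_h)$ is proper and birational. The sets $f(Y_\br)$ cover $X$. Indeed, given
$x\in X$, choose flags in the images of the $x_h$, take their preimages, and refine the resulting partial flags. The next
lemma is a form of the standard monomial basis of \cite{DS} and \cite{St}.

\begin{Lem}\label{basis}
There are polynomials $g_j\in K[R]$ and rank vectors $\br(j)$ with the following property. For each $\br$, the $g_j$ with
$\br(j)\le\br$ pull back to a basis of $H^0(Y_\br,\cO)$, and the other $g_j$ pull back to zero.
\end{Lem}

\begin{proof}
Let $\Gamma=(\gamma_h)$ be a tuple of partitions whose lengths form a rank vector $\br(\Gamma)$. Consider the products of
minors having shape $\gamma_h$ in $x_h$ for all $h$. Replacing minors by products of Pl\"ucker coordinates turns them into
sections of $L_\Gamma=\boxtimes_hL_{\Gamma,h}$ on $T$. These sections span $H^0(T,L_\Gamma)$, by Theorem \ref{schubert}
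applied to diagonals. Choose products which give a basis, and assign $\br(\Gamma)$ to them. If $\br(\Gamma)\not\le\br$,
they vanish on $Y_\br$.

The sheaf $\cA$ and its filtration are pulled back from $T$, and $H^0(Y_\br,\cO)=H^0(T,\cA)$. Let $\br(\Gamma)\le\br$. By
Lemma \ref{cauchy},
\[
H^0(T,\gr_\Gamma\cA)=H^0(T',L_\Gamma(E)),
\]
where $T'\subseteq T\times T$ is the variety of pairs $(F,E)$ such that $E$ lies in the product of the sets $\Sigma$
attached to $F$. Since $\Sigma$ is connected, so is $T'$. The projection $(F,E)\mapsto E$ is a fibre bundle which is
homogeneous for $\prod_h\GL(V_h)$. So its fibres are reduced, projective and connected, and
$H^0(T',L_\Gamma(E))=H^0(T,L_\Gamma)$. Thus the chosen products map to a basis of $H^0(T,\gr_\Gamma\cA)$. The lemma follows
by induction along the filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
The ring $K[X]$ embeds into $\prod_\br H^0(Y_\br,\cO)$. Its image consists of all tuples which are compatible with the
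inclusions $Y_{\br'}\subseteq Y_\br$. Indeed, by Lemma \ref{basis} the coefficient of $g_j$ in such a tuple is the same for
all $\br\ge\br(j)$. By Proposition \ref{ysplit} the $\varphi_\br$ preserve this image. So they define a splitting $\varphi$
of $X$.

Each permutation has a reduced word which is a subword of $\bi_v$. So by Proposition \ref{image} the closure of a family is
$f(Y')$, where $Y'$ is an intersection of divisors $D_j$ in some $Y_\br$. Since $\varphi_\br$ is compatible with $Y'$, the
splitting $\varphi$ is compatible with $f(Y')$. Then it is also compatible with $\md(\Lambda,\bd)$, which is the union of
these closures.
\end{proof}

\begin{proof}[Proof of Corollary \ref{seminormal}]
In positive characteristic, unions and intersections of compatibly split subschemes are split, and split schemes are
reduced and weakly normal \cite[Section 1.2]{BK}.

In characteristic zero, the closure of a family is the image of a morphism $f$ defined over $\ZZ$. So for almost all $p$ it
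reduces to the closure of the corresponding family in characteristic $p$. This gives (1), see \cite[Section 1.6]{BK}. By
\cite{Sw}, a variety with almost all reductions split has Du Bois singularities. Hence it is seminormal, which in
characteristic zero is the same as weakly normal.

Finally, a weakly normal variety whose normalization map is bijective is normal. This gives (3).
\end{proof}


\section{Singularities of orbit closures}\label{orbitsection}


Let $Y$ be as in Proposition \ref{image}, and let $t\in(K^*)^c$. Let $Y_t$ be the normalization of the closure of
$\lambda^{-1}(t)$ in $Y$. We regard $\cO_{Y_t}$ as a coherent sheaf on $Y$. For $u\in\RR^c$ put
\[
D_u=\sum_ku_k\dv(\lambda_k),\qquad\cN_u=\cO_Y(\lfloor D_u\rfloor)\subseteq K(Y).
\]
The hyperplanes on which some $u_k\pm u_l$ with $k\ne l$, or some $2u_k$, is an integer cut $\RR^c$ into relatively open
bounded cells. By \eqref{two}, $\cN_u$ depends only on the cell $\rho$ containing $u$, and we write $\cN_\rho$ for it.

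\begin{Lem}\label{summand}
In characteristic two or zero, each $\cN_\rho$ is acyclic.
\end{Lem}

\begin{proof}
The vertices of the cells lie in $\frac12\ZZ^c$. For if $2u_k\notin\ZZ$, then one can move all coordinates congruent to
$\pm u_k$ modulo $\ZZ$ simultaneously without leaving the cell of $u$. So $\rho$ contains a point $u$ with $qu\in\ZZ^c$ for
some $q=2^e$.

The divisor $qD_u$ is principal, and $D'=qD_u-q\lfloor D_u\rfloor$ satisfies $0\le D'\le(q-1)D$. In characteristic two,
Proposition \ref{ysplit} and (S2) show that $\cN_u$ is a direct summand of
\[
\cN_u\otimes\Fr^e_*\cO_Y(D')=\Fr^e_*\cO_Y(qD_u)\cong\Fr^e_*\cO_Y.
\]
So it is acyclic by Theorem \ref{vanishing}. The bundle $\cN_u$ is pulled back from a line bundle on $\cB$ defined over
$\ZZ$. So characteristic zero follows by semicontinuity as before.
\end{proof}

The next lemma adapts the cellular resolutions of \cite{BPS} and \cite{HHL}.

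\begin{Lem}\label{resolution}
Locally, $Y_t$ is smooth over a normal toric variety. The sheaf $\cO_{Y_t}$ has a finite left resolution by finite direct
sums of bundles $\cN_\rho$.
\end{Lem}

\begin{proof}
Let $U\subseteq Y$ be the preimage of a small open subset of $\cB$. Equations $z_1,\dots,z_N$ of the components of $D$
meeting $U$ define a smooth morphism $z\colon U\to K^N$. Each $\lambda_k$ is a Laurent monomial in the $z_i$, multiplied by a
unit coming from $\cB$. The $k$th closed strand contains a diagonal entry, which occurs in $\lambda_k$ with exponent $\pm1$
and in no other $\lambda_l$. We absorb the unit into this coordinate. Then
\[
\lambda^v=z^{Av}\quad\text{for }v\in\ZZ^c,
\]
where $A\colon\ZZ^c\to\ZZ^N$ is a split monomorphism.

The equations $z^{Av}=t^v$ define a coset of a subtorus of $(K^*)^N$. The normalization $T$ of its closure in $K^N$ is a toric
variety. The ring $K[T]$ has a basis consisting of one monomial $z^m$ for each class $m\in\ZZ^N/A\ZZ^c$ for which
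\[
\Pi_m=\{u\in\RR^c\mid m+Au\ge0\}
\]
is non-empty. Closure and normalization commute with smooth base change. So the part of $Y_t$ over $U$ is $U\times_{K^N}T$.
This proves the first claim.

If $\rho'$ is a face of $\rho$, then $\cN_\rho\subseteq\cN_{\rho'}$. So the sheaves $\bigoplus_{\dim\rho=j}\cN_\rho$ with the
cellular boundary maps form a complex. Orient the cells invariantly under translation, and let $v\in\ZZ^c$ act on the complex
by the maps
\[
t^v\lambda^{-v}\colon\cN_\rho\longrightarrow\cN_{\rho+v}.
\]
The coinvariants form a finite complex $\cK$ of finite sums of bundles $\cN_\rho$. Restriction of rational functions to
$\lambda^{-1}(t)$ defines a map from $H_0(\cK)$ to the function field of $Y_t$.

Over $U$, all this is pulled back along the flat map $z$ from the analogous construction on $K^N$. There $z^m$ is a section of
$\cN_\rho$ if and only if $\rho\subseteq\Pi_m$, and $\ZZ^c$ permutes the exponents $m$ freely. So on $K^N$ the complex $\cK$ is
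the direct sum, over $m\in\ZZ^N/A\ZZ^c$, of the cellular chain complexes of the sets $\Pi_m$. These are closed convex unions of
cells, so they are empty or contractible. Hence the higher homology vanishes, and $H_0$ maps isomorphically onto $K[T]$. Thus
$\cK$ is a resolution of $\cO_{Y_t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits}]
By Proposition \ref{image}, the orbit closure of $M$ is the image of some $Y_t$. Normal toric varieties have rational
singularities. So by Lemma \ref{resolution} the same is true for $Y_t$. By Lemmas \ref{summand} and \ref{resolution} the sheaf
$\cO_{Y_t}$ is acyclic. Now apply Lemma \ref{criterion}.
\end{proof}


\section{Remarks and examples}\label{examples}


\begin{proof}[Proof of Proposition \ref{notnormal}]
The variety $\V(4,3,3)$ is irreducible by \cite[Section 9]{S}. Consider the open set of all
$(A,B,v_1,v_2)\in\V(4,3,3)\times K^4\times K^4$ such that $B$ has rank $2$ and $Av_1,Av_2,v_1,v_2$ is a basis. In this basis,
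the relations $AB=BA=0$ say that
\[
A=\begin{pmatrix}-P&1\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}0&g\\0&Pg\end{pmatrix}
\]
with $2\times2$-matrices $P$ and $g$, where $g$ is invertible. The relations $A^3=B^3=0$ become $P^2=(Pg)^2=0$. So our open set
is isomorphic to
\[
\GL_4(K)\times\{(P,g)\mid\det P=\operatorname{tr}P=\operatorname{tr}Pg=0\}.
\]
Near a matrix $g$ with distinct eigenvalues we can diagonalize $g$ \'etale locally. The equations then read
$P_{11}=P_{22}=P_{12}P_{21}=0$. So two branches cross along $P=0$.
\end{proof}

The modules with $P=0$ in this proof are the sums $M(xy,\lambda)\oplus M(xy,\lambda')$ with $\lambda\ne\lambda'$, in the
notation of \cite{S}. The two branches consist of the extensions of these summands in the two possible orders.

\vspace{0.3cm}
{\bf Remark 1}:
The frame of a Gelfand-Ponomarev algebra has two sides, which are exchanged by $\sigma$. It is oriented, so for $\V(n,a,b)$
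Theorem \ref{main} needs no reduction to characteristic two. For the string algebras
$K\langle x,y\rangle/(x^2,y^2,(xy)^k,(yx)^k)$ with $k\ge2$, which come from the dihedral $2$-groups, $\sigma$ is the identity
and the frame is not oriented.

\vspace{0.3cm}
{\bf Remark 2}:
By Theorem \ref{main} and Corollary \ref{seminormal}, a component in characteristic zero has rational singularities if and only
if it is unibranch. So for string algebras this property is decided by topology.

\vspace{0.3cm}
{\bf Remark 3}:
Two questions are not settled here. The first is whether Theorem \ref{orbits} holds for all modules. If some $\mu_C$ is
derogatory, the orbit is no longer dense in the image of a fibre of $\lambda$. The second is whether the normalizations are
Cohen-Macaulay in positive characteristic, where Lemma \ref{criterion} is not available.


\end{document}
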